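\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb R)}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\out}{out}

\title{Isolated Limit Points of Teichm\"uller Modular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Riemann surface of infinite type whose Teichm\"uller modular group has an isolated limit point, and a subgroup of this modular group whose limit set is a single point. This settles a problem of Matsuzaki. The surface is a regular cover of a triangle orbifold. Its deck group is an infinite, finitely generated group with the following property: in any isometric action on any metric space, each orbit is either a point or uniformly discrete with finite stabilizers. We show that every non-cyclic torsion-free hyperbolic group also has such a quotient. The main tool is an iterated small cancellation construction whose relators have the same bounded length, as words in their inputs, at every scale.
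\end{abstract}

\maketitle

\section{Introduction}

A basic problem in Teichm\"uller theory is to understand how the modular group $\Mod(R)$ of a Riemann surface $R$ acts on the Teichm\"uller space $T(R)$. For analytically finite surfaces the action is properly discontinuous. For surfaces of infinite type, orbits can accumulate. Fujikawa \cite{Fuj} therefore associated to each subgroup $\Gamma\leq\Mod(R)$ a \emph{limit set} $\Lambda(\Gamma)\subseteq T(R)$, by analogy with Kleinian groups.

The limit set of a non-elementary Kleinian group is perfect, and it is natural to ask whether $\Lambda(\Gamma)$ can have an isolated point. Matsuzaki studied this problem in \cite{Mat18}; see also the survey \cite{Mat14}. He showed that the stabilizer of an isolated limit point must be an infinite, finitely generated torsion group resembling a Tarski monster, and he left the existence of such points open. Ol'shanskii's Tarski monsters \cite{Ols} are the natural candidates, since all their proper subgroups are finite. However, this only controls points with infinite stabilizer. A point with trivial stabilizer is also a limit point if its orbit returns arbitrarily close to it, and such points have to be excluded as well.

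Our first result shows that isolated limit points exist, even for the full modular group.

\begin{theorem}\label{thm:main}
There are a Riemann surface $R$ of infinite type, which is a regular cover of a compact triangle orbifold with deck group $\Gamma$, and a point $p\in T(R)$ such that
\begin{enumerate}[(1)]
\item $\Lambda(\Gamma)=\{p\}$, and
\item $p$ is an isolated point of $\Lambda(\Mod(R))$.
\end{enumerate}
\end{theorem}

The proof rests on a property of abstract groups. A \emph{length function} on a group $\Gamma$ is a map $\ell\colon\Gamma\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gg')\leq \ell(g)+\ell(g')$. These are exactly the functions $g\mapsto d(q,gq)$ that come from isometric actions. We say that $\Gamma$ has the \emph{gap property} if, for every length function $\ell$ that is not identically zero, there is $\varepsilon>0$ such that $\{g:\ell(g)<\varepsilon\}$ is finite. This is precisely the property needed to control limit sets.

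\begin{theorem}\label{thm:char}
An infinite, finitely generated group $\Gamma$ has the gap property if and only if, whenever $\Gamma$ is realized as a group of conformal automorphisms of a Riemann surface $R$ of infinite type, $\Lambda(\Gamma)$ is the fixed point set of $\Gamma$ in $T(R)$.
\end{theorem}

Most of the paper is devoted to showing that infinite groups with the gap property exist. We call a hyperbolic group \emph{odd} if it has no element of order two and all its virtually cyclic subgroups, including the finite ones, are cyclic. Torsion-free hyperbolic groups are odd, and so are cocompact Fuchsian groups without elements of order two.

\begin{theorem}\label{thm:group}
Let $G$ be a non-cyclic odd hyperbolic group, and let $F\subset G$ be finite. Then $G$ has an infinite torsion quotient with the gap property into which $F$ injects.
\end{theorem}

In a group with the gap property, every proper subgroup is finite and every Hausdorff group topology is discrete. The closest earlier examples we know of are the non-topologizable Tarski monsters of Klyachko, Ol'shanskii and Osin \cite{KOO}. Non-topologizability only concerns systems of neighborhoods of the identity that are compatible with conjugation, whereas the gap property concerns all length functions. The same authors also construct topologizable Tarski monsters, so a Tarski monster need not have the gap property.

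To prove Theorem~\ref{thm:group}, we express each element of the group as a product of a \emph{fixed} number of elements of arbitrarily small length. As in Shelah's construction of J\'onsson groups \cite{She}, we impose relations that force bounded words in the elements of any large set to take prescribed values. Our relators are variants, with several inputs, of those Ol'shanskii used for Tarski monsters \cite{Ols}. Two of the inputs determine a conjugating element, and three more encode which element of the group is to be produced. Such relators are needed at every scale, and their size must not grow with the scale. We achieve this with the geometric small cancellation theory of Delzant--Gromov \cite{DG} and Coulon \cite{Cou}.

\subsection*{Outline}
Section~\ref{sec:prelim} collects background on limit sets, hyperbolic spaces and small cancellation. In Section~\ref{sec:admissible} we describe a class of actions that is preserved, with the same constants, by small cancellation quotients. The relators are introduced in Section~\ref{sec:relators}, and Theorem~\ref{thm:group} is proved in Section~\ref{sec:group}. Section~\ref{sec:limit} contains the proofs of Theorems~\ref{thm:char} and~\ref{thm:main}.

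\section{Preliminaries}\label{sec:prelim}

\subsection{Teichm\"uller modular groups}
Let $R$ be a hyperbolic Riemann surface with non-abelian fundamental group. The Teichm\"uller space $T(R)$ consists of the quasiconformal homeomorphisms from $R$ to other Riemann surfaces, up to post-composition with conformal maps and homotopy relative to the ideal boundary. The class of the identity is the \emph{base point}. The group $\Mod(R)$ of homotopy classes, relative to the ideal boundary, of quasiconformal self-homeomorphisms of $R$ acts on $T(R)$ by isometries of the Teichm\"uller metric. It contains the group $\Aut(R)$ of conformal automorphisms as the stabilizer of the base point.

For $\Gamma\leq\Mod(R)$, a point $q$ belongs to $\Lambda(\Gamma)$ if $\gamma_iq'\to q$ for some $q'\in T(R)$ and some sequence of distinct $\gamma_i\in\Gamma$. Considering the elements $\gamma_i\gamma_j^{-1}$, we see that
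\begin{equation}\label{eq:limit}
q\in\Lambda(\Gamma)\iff \{\gamma\in\Gamma : d(q,\gamma q)<\varepsilon\}\text{ is infinite for every }\varepsilon>0 .
\end{equation}

\subsection{Hyperbolic spaces}
We use the four-point definition of $\delta$-hyperbolicity, with $\delta>0$, and write $(x,y)_o$ for the Gromov product. The stable translation length of an isometry $g$ is denoted by $\|g\|$. An \emph{axis} of a loxodromic isometry is any geodesic line joining its fixed points at infinity. There is a universal constant $\kappa\geq1$ for which the following standard facts hold in every $\delta$-hyperbolic length space; see \cite{CDP} and \cite[Section 2]{Cou}.
\begin{enumerate}
\item[(H1)] Each isometry $g$ moves some point by at most $\|g\|+\kappa\delta$. Each finite group of isometries moves some point by at most $\kappa\delta$.
\item[(H2)] For every $x$, the number $\max\{0,d(x,g^2x)-d(x,gx)\}$ is within $\kappa\delta$ of $\|g\|$.
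\item[(H3)] A loxodromic $g$ moves each point of an axis by at most $\|g\|+\kappa\delta$.
\item[(H4)] Suppose that $g$ moves both ends of a geodesic segment by at most $a$. Then it moves each point of the segment by at most $a+\kappa\delta$. Moreover, there is a real number $t$, with $|t|\leq\min\{a,\|g\|+\kappa\delta\}$, such that $g$ sends each point at distance at least $3a+\kappa\delta$ from both ends to within $\kappa\delta$ of its translate by $t$ along the segment.
\end{enumerate}
We also use the stability of local quasi-geodesics in proper geodesic spaces, in the following form.
\begin{enumerate}
\item[(H5)] For each $\eta$ there is $\eta'=\eta'(\eta,\delta)$ with the following property. Let $[x_j,y_j]$, $j\in\Z$, be geodesic segments of length at least $\eta'$, with $d(y_j,x_{j+1})\leq\eta$ and $(x_j,y_{j+1})_{y_j}\leq\eta$. Then there is a geodesic line, subdivided into consecutive intervals $I_j$, such that the ends of $I_j$ are within $\eta'$ of $x_j$ and $y_j$.
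\end{enumerate}
If an isometry shifts such a sequence of segments non-trivially, then it is loxodromic and the line is an axis for it.

\subsection{Small cancellation}
Let a group $G$ act properly and cocompactly on a proper geodesic $\delta$-hyperbolic space $X$. For a loxodromic $r\in G$, the \emph{cylinder} $Y_r$ is the set of points within $10\delta$ of some axis of $r$. Its stabilizer is the maximal virtually cyclic subgroup $E(r)$ containing $r$. The \emph{overlap} of two cylinders is the diameter of the intersection of their $5\delta$-neighborhoods.

Assume that $G$ is odd, so that each $E(r)$ is infinite cyclic. Let $\cQ$ be a $G$-invariant family, with finitely many orbits, of pairs $(H,Y_r)$, where $1\neq H\leq E(r)$. Let $K$ be the normal subgroup generated by the groups $H$, and put $\bar G=G/K$. Given $\rho>0$, the \emph{cone-off} $\dot X$ is obtained from $X$ by attaching a hyperbolic cone of radius $\rho$ along $Y_r$ for each pair in $\cQ$. Put $\bar X=\dot X/K$. The following properties come from the definition of the cone-off metric \cite[Sections 4 and 5]{Cou}.
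\begin{enumerate}
\item[(C1)] For $x,y\in X$ we have $d_{\dot X}(x,y)\leq d_X(x,y)$. If $d_{\dot X}(x,y)<2\rho$, then $d_X(x,y)\leq\pi\sinh(d_{\dot X}(x,y)/2)$.
\item[(C2)] The apices of the cones are at distance $\rho$ from $X$ and at least $2\rho$ from one another. A point at distance $t>0$ from $X$ is at distance $\rho-t$ from an apex.
\item[(C3)] The apex $v$ over $Y_r$ has stabilizer $E(r)$. If $g\in E(r)$ has $\|g\|_X\geq\pi\sinh\rho$, and $d_{\dot X}(x,v)\leq\rho/4$, then $d_{\dot X}(x,gx)=2d_{\dot X}(x,v)$.
\end{enumerate}
The next result is \cite[Theorem 6.11 and Proposition 3.15]{Cou}; see also the formulation in \cite[Theorem 4.12]{CSW}. It allows $H=E(r)$.

\begin{theorem}[Delzant--Gromov, Coulon]\label{thm:SC}
There are universal constants $\delta_0,\Delta_0,\rho_0>0$ and $\delta_1\geq1$ with the following property. Suppose that $\delta\leq\delta_0$ and $\rho\geq\rho_0$, that the cylinders of distinct pairs in $\cQ$ have overlap at most $\Delta_0$, and that $\|g\|\geq10\pi\sinh\rho$ for every non-trivial element $g$ of every $H$. Then:
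\begin{enumerate}[(a)]
\item $\dot X$ and $\bar X$ are $\delta_1$-hyperbolic, $\bar X$ is proper and geodesic, and $\bar G$ acts properly and cocompactly on $\bar X$;
\item for $x\in X$, the ball $B(x,\rho/20)\subset\dot X$ maps isometrically onto $B(\bar x,\rho/20)\subset\bar X$, and each non-trivial element of $K$ moves $x$ by more than $\rho/20$ in $\dot X$;
\item if $v$ is the apex corresponding to $(H,Y_r)$, then the projection induces an isomorphism from $E(r)/H$ onto the stabilizer of $\bar v$.
\end{enumerate}
\end{theorem}

\section{A class of actions closed under small cancellation}\label{sec:admissible}

In this section we set up the induction hypothesis. The arguments are modeled on those used for periodic quotients in \cite{DG,Cou}. We give proofs because most of our relators are not proper powers.

\subsection{Rigid sets}

\begin{lemma}\label{lem:csa}
In an odd hyperbolic group, the centralizer $C(g)$ of each element $g\neq1$ is cyclic and malnormal, and it is finite if $g$ has finite order. Two non-commuting elements have trivial common centralizer.
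\end{lemma}

\begin{proof}
If $g$ has infinite order, then $C(g)=E(g)$. If $g$ has finite order, then $C(g)$ has no element of infinite order, because $\Z\times\langle g\rangle$ is not cyclic. Torsion subgroups of hyperbolic groups are finite, so $C(g)$ is finite, hence cyclic. This gives the last assertion, and it shows that two such centralizers either coincide or meet trivially. The normalizer of $C(g)$ contains $C(g)$ with finite index, so it is cyclic and equals $C(g)$. Thus $C(g)$ is malnormal.
\end{proof}

We call a subset $U$ of a group \emph{rigid} if it is either a pair of non-commuting elements or a non-trivial finite subgroup. Given an action on $X$, we write
\[
\Fix(U,a)=\{x\in X: d(x,ux)\leq a\text{ for all }u\in U\}.
\]

\begin{lemma}\label{lem:fix}
Let an odd hyperbolic group act on a geodesic $\delta$-hyperbolic space. Suppose that $\diam\Fix(U,10\kappa\delta)\leq D'$ for every rigid set $U$. Then
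\[
\diam\Fix(U,a)\leq D'+20a+2\kappa\delta
\]
for every rigid set $U$ and every $a\geq0$.
\end{lemma}

\begin{proof}
Join two points of $\Fix(U,a)$ by a geodesic, and let $I$ be the part of it at distance at least $10a+\kappa\delta$ from both ends. It suffices to show that $I\subseteq\Fix(U',10\kappa\delta)$ for some rigid $U'$. If $U$ is a finite subgroup, then (H4) shows that we may take $U'=U$.

Suppose that $U=\{g_1,g_2\}$, and put $w=[g_1,g_2]\neq1$. The elements $w$ and $g_iwg_i^{-1}$ are words of length at most six with exponent sum zero in each letter. By (H4), they move the points of $I$ by at most $6\kappa\delta$. Some $g_i$ lies outside $C(w)$, and then $U'=\{w,g_iwg_i^{-1}\}$ is rigid by malnormality.
\end{proof}

\subsection{Admissible actions}
Fix the universal constants
\[
a_0=10\kappa\delta_1,\qquad D=2a_0+2+20\pi\sinh(2a_0).
\]

\begin{definition}
A triple $(G,X,o)$ is \emph{admissible} if $G$ is an odd hyperbolic group acting properly and cocompactly on a proper geodesic $\delta_1$-hyperbolic space $X$, some pair of non-commuting elements moves the point $o\in X$ by at most $1$, and $\diam\Fix(U,a_0)\leq D$ for every rigid set $U$. We then write $|g|=d(o,go)$.
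\end{definition}

\begin{lemma}\label{lem:axes}
For all $b,\eta\geq 0$ there is $P$ such that the following holds for every admissible triple. If $g,g'$ are loxodromic, $\|g\|,\|g'\|\leq b$, and a segment of length $P$ of an axis of $g$ lies within $\eta$ of an axis of $g'$, then $E(g)=E(g')$.
\end{lemma}

\begin{proof}
By (H3), the segment lies in $\Fix(\{g,g'\},b+\kappa\delta_1+2\eta)$. If $P$ is large, then $g$ and $g'$ commute by Lemma~\ref{lem:fix}.
\end{proof}

The next lemma uses a word of length four to turn any long element into a loxodromic whose axis passes near $o$.

\begin{lemma}\label{lem:lox}
There is a universal constant $L$ such that the following holds for every admissible triple. Let $U$ be a rigid set whose elements $u$ have finite order and satisfy $|u|\leq1$. Let $x\in G$ satisfy $|x|>L$. Then there are $u,u'\in U$ such that $z=xu'x^{-1}u$ has these properties:
\begin{enumerate}[(1)]
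\item $\|z\|\geq1$, and $|z^m|\leq m\|z\|+L$ for all $m\geq1$;
\item $z\notin E(r)$ for every loxodromic $r$ with $\|r\|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $y\in X$, some $u\in U$ satisfies $(y,uy)_o\leq D+2$. Otherwise, the point of $[o,y]$ at distance $D+1$ from $o$ would lie in $\Fix(U,a_0)$, which also contains $o$. Choose $u$ in this way for $y=xo$, and $u'$ for $y=x^{-1}o$. If $L>D+2$, then $u'\neq1$.

Put $w=xu'x^{-1}$ and $\sigma=[o,xo]$. Consider the segment $\sigma$, followed by $w\sigma$ traversed backwards, followed by $z\sigma$, and continue periodically under $z$ in both directions. Consecutive segments have endpoints at distance at most $1$. By the choice of $u$ and $u'$, the Gromov products at the junctions are universally bounded. If $L$ is large, (H5) shows that $z$ is loxodromic, that $\|z\|\geq1$, and that $\sigma$ and $w\sigma$ lie within a universal distance of an axis of $z$. Together with (H3), this gives (1).

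Suppose that $z\in E(r)$ with $\|r\|\leq1$. Then $w\sigma$ lies within a universal distance of axes of both $r$ and $wrw^{-1}$. If $L$ is large, Lemma~\ref{lem:axes} shows that $w$ normalizes $E(r)$, so $w\in E(r)$. This is impossible, since $w$ is non-trivial and has finite order.
\end{proof}

We can now fix two more universal constants:
\[
B=D+2\pi\sinh(L/2)+1+L,\qquad \rho=\max\{\rho_0,100B\}.
\]

\subsection{Passing to a quotient}
We write $\lambda X$ for the space $X$ with its metric multiplied by $\lambda$.

\begin{proposition}\label{prop:step}
Let $(G,X,o)$ be admissible, and let $\lambda>0$ satisfy
\begin{equation}\label{eq:lambda}
\lambda\delta_1\leq\delta_0,\qquad \lambda(D+a_0)\leq1 .
\end{equation}
Let $\cQ$ satisfy the hypotheses of Theorem~\ref{thm:SC} in $\lambda X$, with each $E(r)/H$ of odd order. Form $\dot X$ and $\bar X$ from $\lambda X$. Then $(\bar G,\bar X,\bar o)$ is admissible, and the following hold.
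\begin{enumerate}[(1)]
\item We have $|\bar g|\leq\lambda|g|$ for all $g\in G$. If $g\neq1$ and $\lambda|g|\leq\rho/20$, then $\bar g\neq1$.
\item Each $\bar g\in\bar G$ with $|\bar g|\leq L$ has a preimage $g$ with $\lambda|g|\leq\pi\sinh(L/2)$.
\item If $g\in G$ fixes no apex of $\dot X$, $\lambda\|g\|\geq D$ and $\lambda|g|\leq B$, then $\|\bar g\|\geq1$.
\end{enumerate}
Here $|g|$ and $\|g\|$ are measured in $X$, while $|\bar g|$ and $\|\bar g\|$ are measured in $\bar X$.
\end{proposition}

\begin{proof}
Statements (1) and (2) follow from (C1) and Theorem~\ref{thm:SC}(b).

Call $\lambda X$ the \emph{base} of $\dot X$, and its image the base of $\bar X$. In either space we have the following dichotomy.
\begin{enumerate}
\item[$(*)$] Suppose that a set $U$ moves a point $y$ by at most $2a_0$. Then either $U$ fixes an apex, or $y$ is within $a_0$ of a point of the base, which $U$ moves by at most $4a_0$.
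\end{enumerate}
Indeed, if $y$ is farther than $a_0$ from the base, then it is at distance less than $\rho-a_0$ from an apex. This apex is moved by less than $2\rho$, so it is fixed.

To prove (3), suppose that $\|g\|_{\dot X}<a_0$. By (H1), $(*)$ and (C1), we get $\lambda\|g\|\leq\pi\sinh(2a_0)<D$, a contradiction. Hence $\|g\|_{\dot X}\geq a_0$. The points $o,go,g^2o$ lie in $B(o,\rho/20)$, so applying (H2) in $\dot X$ and in $\bar X$ gives $\|\bar g\|\geq a_0-2\kappa\delta_1\geq1$.

It remains to prove admissibility. By (1), a non-commuting pair that moves $o$ by at most $1$ maps to a non-commuting pair that moves $\bar o$ by at most $1$.

\smallskip\noindent\emph{Finite subgroups.}
Let $x\in\lambda X$, and suppose that a rigid set $\bar U\subset\bar G$ moves $\bar x$ by at most $4a_0$. By Theorem~\ref{thm:SC}(b), each element of $\bar U$ has a unique preimage that moves $x$ by at most $4a_0$ in $\dot X$. If $\bar U$ is a subgroup, this lifting is a homomorphism, because $12a_0\leq\rho/20$. In both cases, the lifts form a rigid set $U\subset G$.

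By (H1) and $(*)$, a finite subgroup of $\bar G$ therefore either lifts isomorphically to $G$ or embeds in some $E(r)/H$. So it is cyclic of odd order.

\smallskip\noindent\emph{Rigid sets that fix an apex.}
Suppose that a rigid set $\bar U$ fixes an apex $\bar v$. As $E(r)/H$ is cyclic, $\bar U$ is a subgroup of it, of odd order at least three. Hence it contains an element $\bar g$ all of whose preimages in $E(r)$ have stable length at least $\frac{10}{3}\pi\sinh\rho$ in $\lambda X$.

We claim that $\Fix(\bar U,a_0)\subseteq B(\bar v,2a_0)$. If not, (H4) gives a point $\bar y$ at distance $2a_0$ from $\bar v$ that $\bar g$ moves by less than $2a_0$. Lift $\bar y$ to a point $y$ at distance $2a_0$ from $v$, and lift $\bar g$ to an element $g$ with $d_{\dot X}(y,gy)<2a_0$. Then $g$ moves $v$ by less than $6a_0$, so it fixes $v$. By (C3), $d_{\dot X}(y,gy)=4a_0$, a contradiction. Thus $\diam\Fix(\bar U,a_0)\leq4a_0\leq D$.

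\smallskip\noindent\emph{Other rigid sets.}
Suppose that a rigid set $\bar U$ fixes no apex and that $\diam\Fix(\bar U,a_0)>D$. By (H4), it moves two points at distance exactly $D$ by at most $2a_0$. By $(*)$, it moves two points $\bar x,\bar y$ of the base by at most $4a_0$, where $|d(\bar x,\bar y)-D|\leq2a_0$. Lift $\bar x$ to $x$, lift $\bar U$ to $U$ as above, and lift $\bar y$ to $y\in B(x,\rho/20)$. This ball also contains $Uy$, so $U$ moves $y$ by at most $4a_0$ in $\dot X$. By (C1), the points $x,y$ lie in $\Fix(U,\pi\sinh(2a_0))$ for the metric of $\lambda X$. Lemma~\ref{lem:fix} and \eqref{eq:lambda} now give
\[
D-2a_0\leq d_{\lambda X}(x,y)\leq 1+20\pi\sinh(2a_0),
\]
contrary to the definition of $D$.

\smallskip\noindent\emph{Infinite virtually cyclic subgroups.}
Such a subgroup $V\leq\bar G$ has no element of order two, so $V=W\rtimes\Z$ with $W$ finite. The set $\Fix(W,a_0)$ is non-empty and $V$-invariant, hence unbounded. Therefore $W$ is not rigid, and so $W=1$.
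\end{proof}

\section{Relators with a prescribed output}\label{sec:relators}

Let $(G,X,o)$ be admissible. A \emph{datum} is a tuple $\tau=(z,t_1,\dots,t_5,s)$ of elements of $G$, each moving $o$ by at most $B$, such that $\|z\|\geq1$ and $t_1,\dots,t_5,s$ are non-trivial of finite order. We call $(z,t_1,\dots,t_5)$ its \emph{input} and $s$ its \emph{output}. None of $t_1,\dots,t_5,s$ lies in $E(z)$.

Fix an integer
\[
h\geq\max\{150,\ 10^4\pi B\sinh\rho/\Delta_0\}.
\]
For a positive integer $n$, to be chosen below, put $n_j=(h+j)n$ for $1\leq j\leq h$, and define
\[
R_\tau=z^{n_1}u_1\,z^{n_2}u_2\cdots z^{n_h}u_h .
\]
Here $u_h=s^{-1}$, and $u_1,\dots,u_{h-1}$ are the first terms of the $15$-periodic sequence
\[
t_1,t_1,t_1,\ t_2,t_2,t_2,\ \dots,\ t_5,t_5,t_5,\ t_1,t_1,t_1,\ \dots
\]
The increasing exponents let us read off the position of a long subword of $R_\tau$. The repetitions then let us recover the input from that subword.

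\begin{proposition}\label{prop:relators}
There is a universal constant $n_0$ such that the following hold for every $n\geq n_0$, every admissible triple, and all data $\tau,\tau'$.
\begin{enumerate}[(1)]
\item $R_\tau$ is loxodromic, and $\|R_\tau\|\geq h^2n$.
\item If $r$ is loxodromic and $\|r\|\leq1$, then the overlap of $Y_r$ with $Y_{R_\tau}$, or with any translate of $Y_r$ other than itself, is at most $1000Bhn$.
\item If the overlap of $gY_{R_\tau}$ and $Y_{R_{\tau'}}$ exceeds $1000Bhn$, then the inputs of $\tau$ and $\tau'$ are simultaneously conjugate. If moreover $\tau=\tau'$, then $g\in\langle R_\tau\rangle$. In particular, $E(R_\tau)=\langle R_\tau\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, ``bounded'' and $O(\cdot)$ refer to universal constants, which do not depend on $n$. Extend $n_j$ and $u_j$ to $j\in\Z$ with period $h$. Define $g_j$ by $g_0=1$ and $g_j=g_{j-1}z^{n_j}u_j$, so that $g_{j+h}=R_\tau g_j$. Put
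\[
\sigma_j=g_{j-1}[o,z^{n_j}o],\qquad E_j=g_{j-1}E(z)g_{j-1}^{-1}.
\]
Since $u_j\notin E(z)$, we have $E_j\neq E_{j+1}$.

As $1\leq\|z\|\leq|z|\leq B$, the orbit $\langle z\rangle o$ is a uniform quasi-geodesic. Hence $\sigma_j$ has length $n_j\|z\|+O(1)$ and lies within bounded distance of an axis of $g_{j-1}zg_{j-1}^{-1}$. The end of $\sigma_j$ is within $B$ of the start of $\sigma_{j+1}$. The Gromov product at this junction is bounded, since otherwise Lemma~\ref{lem:axes} would give $E_j=E_{j+1}$. For large $n$, (H5) shows that $R_\tau$ is loxodromic, with an axis subdivided into intervals $I_j$ at bounded Hausdorff distance from the $\sigma_j$. The length of $I_j$ is $n_j\|z\|+O(1)$, which lies between $hn$ and $3Bhn$ when $n$ is large. Summing over a period proves (1).

If $Y_r$ overlaps $Y_{R_\tau}$ by more than $1000Bhn$, then two consecutive intervals $I_j,I_{j+1}$ lie within bounded distance of an axis of $r$. Lemma~\ref{lem:axes} gives $E_j=E(r)=E_{j+1}$, which is false. The same lemma bounds the overlap of distinct translates of $Y_r$. This proves (2).

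We prove (3) in two steps, using primes for the objects attached to $\tau'$.

\smallskip\noindent\emph{Step 1: the positions agree.}
By Lemma~\ref{lem:axes}, if $gI_j$ and $I'_{j'}$ run alongside each other for more than a bounded length, then $gE_jg^{-1}=E'_{j'}$. Consecutive groups are distinct on both axes. So an interval on one axis cannot run alongside two consecutive intervals on the other for more than a bounded length each. It follows that the two subdivisions agree along the overlap up to bounded error. We obtain $150$ consecutive indices $j$, matched with consecutive indices $j'=\pm j+\mathrm{const}$, such that
\[
gE_jg^{-1}=E'_{j'},\qquad n_j\|z\|=n_{j'}\|z'\|+O(1).
\]
Since $h\geq150$, each of $j$ and $j'$ passes from one period to the next at most once in this range. Replacing $g$ by a suitable element of $\langle R_{\tau'}\rangle g\langle R_\tau\rangle$, we find a set $J$ of $50$ consecutive indices $j$ for which both $j$ and $j'$ lie in $\{1,\dots,h\}$. For $j\in J$,
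\[
(h+j)\|z\|=(h+j')\|z'\|+O(1/n).
\]
Subtracting two consecutive equations gives $\|z\|=\pm\|z'\|+O(1/n)$. For large $n$ the sign must be positive, and then $(j-j')\|z\|=O(h/n)$. Hence $j=j'$ for large $n$.

\smallskip\noindent\emph{Step 2: the inputs are conjugate.}
Put $e_j=(g'_j)^{-1}gg_j$. For $j\in J$, the element $e_{j-1}$ conjugates $E(z)$ to $E:=E(z')$. Let $e$ be one of these elements, and write $\hat y=eye^{-1}$ for $y\in G$. By malnormality, $f_j:=e_je^{-1}$ belongs to $E$ whenever $j+1\in J$. Also $w:=(z')^{-1}\hat z$ belongs to $E$. The recursions for $g_j$ and $g'_j$ give
\[
u'_j=(w^{n_j}f_{j-1})\,\hat u_j\,f_j^{-1}\qquad\text{whenever } j,j+1\in J.
\]
For these indices $j<h$, so $u_j=t_i$ and $u_j'=t_i'$, where $i=i(j)$ is given by the periodic pattern. Since $E$ is malnormal and $\hat t_i\notin E$, each element of $E\hat t_iE$ has a unique expression $y\hat t_iy'$ with $y,y'\in E$. Thus both $f_j$ and $w^{n_j}f_{j-1}$ depend only on $i(j)$. Write $f_j=b_{i(j)}$.

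Take three consecutive indices $j-1,j,j+1$ with the same value $i$. Then $w^{n_j}b_i=w^{n_{j+1}}b_i$, so $w^n=1$, and hence $w=1$. Consequently $f_{j-1}$ depends only on $i(j)$, and it equals $b_{i(j)}$. Looking at the indices where $i(j)$ changes, we see that all the $b_i$ equal one element $b\in E$. Therefore $be$ conjugates $z$ to $z'$ and each $t_i$ to $t'_i$.

If $\tau=\tau'$, then $be$ centralizes the non-commuting pair $z,t_1$, so $be=1$. Thus $e_j=1$ for some $j$, and the modified element $g$ is trivial. The original $g$ therefore lies in $\langle R_\tau\rangle$.
\end{proof}

We now fix the remaining constants. Choose $n\geq n_0$ so large that
\[
\lambda:=\frac{\Delta_0}{1000Bhn}
\]
satisfies \eqref{eq:lambda}; in particular $\lambda\leq1/2$. Put $M=\lceil D/\lambda\rceil$. By the choice of $h$,
\begin{equation}\label{eq:long}
\lambda\|R_\tau\|\geq\lambda h^2n\geq10\pi\sinh\rho
\end{equation}
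for every datum $\tau$. The numbers $h,n,\lambda$ and $M$ are universal, and the same values will be used at every stage of the construction.

\section{Groups with the gap property}\label{sec:group}

In this section we prove Theorem~\ref{thm:group}. Let $G_0=G$ and $F$ be as in its statement.

\subsection{The construction}
Consider a Cayley graph of $G_0$, which is $\delta$-hyperbolic for some $\delta$. The rigid sets $U$ with $\Fix(U,10\kappa\delta)\neq\emptyset$ fall into finitely many conjugacy classes. The centralizer of each such $U$ acts coboundedly on $\Fix(U,10\kappa\delta)$, and it is finite by Lemma~\ref{lem:csa}. So Lemma~\ref{lem:fix} applies with some $D'$. After scaling the graph by a sufficiently small factor, we have $\diam\Fix(U,a_0)\leq20a_0+1\leq D$ for all rigid $U$. This gives an admissible triple $(G_0,X_0,o_0)$, and we may assume that the elements of $F$ move $o_0$ by at most $1$.

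Fix an enumeration $s_1,s_2,\dots$ of $G_0$ and an enumeration of $G_0\times G_0$. Suppose that we have constructed an admissible triple $(G_k,X_k,o_k)$, where $G_k$ is a quotient of $G_0$. Write $|g|_k=d(o_k,go_k)$. We add relators of two kinds.

\smallskip\noindent\emph{Relators from data.}
Let $t=(t_1,\dots,t_5)$ be a tuple in $G_k$ such that $t_1$ and $t_2$ do not commute and $1\neq t_5\in\langle t_3,t_4\rangle$. Let $(p_1,p_2)$ be the first pair in $G_0\times G_0$ whose image in $G_k$ is simultaneously conjugate to $(t_1,t_2)$. By Lemma~\ref{lem:csa}, there is a unique $c\in G_k$ with $cp_ic^{-1}=t_i$ for $i=1,2$. Let $j$ be the word length of $t_5$ with respect to $\{t_3^{\pm1},t_4^{\pm1}\}$, and define
\[
\out_k(t)=c\,s_j\,c^{-1}\in G_k .
\]
The map $\out_k$ is equivariant under simultaneous conjugation.

Let $\mathcal T_k$ be the set of all data of the form $(z,t,\out_k(t))$. It is finite, because the action is proper. Two of its members with conjugate inputs are conjugate, and so are their relators. We put into $\cQ_k$ all translates of the pairs $(\langle R_\tau\rangle,Y_{R_\tau})$ with $\tau\in\mathcal T_k$.

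\smallskip\noindent\emph{A power relator.}
Take the first $s_i$ whose image in $G_k$ has infinite order and satisfies $|s_i|_k\leq1$, if there is one. Let $r_k$ generate $E(s_i)\leq G_k$, so that $\|r_k\|\leq1$. Choose an odd integer $N_k$ with $\lambda N_k\|r_k\|\geq10\pi\sinh\rho$. We put into $\cQ_k$ all translates of $(\langle r_k^{N_k}\rangle,Y_{r_k})$.

\smallskip
Apply Proposition~\ref{prop:relators} to representatives of the conjugacy classes in $\mathcal T_k$. Together with \eqref{eq:long}, it shows that $\cQ_k$ satisfies the hypotheses of Proposition~\ref{prop:step}. We obtain an admissible triple $(G_{k+1},X_{k+1},o_{k+1})$. (If $\cQ_k$ is empty, this step only rescales the space.) Let $\Gamma$ be the direct limit of the groups $G_k$.

\subsection{Properties of the limit}
By Proposition~\ref{prop:step}(1), displacements of the base point are at least halved at each step, and
\begin{equation}\label{eq:survive}
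\text{if } 1\neq g\in G_k \text{ and } |g|_k\leq\rho/20, \text{ then $g$ has non-trivial image in }\Gamma .
\end{equation}
In particular, $F$ injects into $\Gamma$.

Each $s_i$ has finite order in some $G_k$: the first element for which this failed would eventually be chosen for the power relator. Thus $\Gamma$ is a torsion group.

The multiplication table of a finite subgroup of $\Gamma$ already holds for suitable preimages in some $G_k$. Hence finite subgroups of $\Gamma$ are cyclic, and any two non-commuting elements generate an infinite subgroup. By \eqref{eq:survive}, $\Gamma$ is non-abelian, so it is infinite.

For $x\in\Gamma$, let $|x|_k$ be the minimum of $|g|_k$ over the preimages $g\in G_k$ of $x$. For fixed $k$, properness shows that $|x|_k>L$ for all but finitely many $x\in\Gamma$. The next lemma converts any such $x$ into the first entry of a datum at some later stage.

\begin{lemma}\label{lem:catch}
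Let $U\subset G_{k_0}$ be a rigid set whose elements have finite order and move $o_{k_0}$ by at most $1$. Let $x\in\Gamma$ satisfy $|x|_{k_0}>L$. Then there are $k>k_0$ and $z\in G_k$, with $\|z\|\geq1$ and $|z|_k\leq B$, whose image in $\Gamma$ is
\[
(xu'x^{-1}u)^m\qquad\text{for some } u,u'\in U \text{ and } 1\leq m\leq M.
\]
\end{lemma}

\begin{proof}
Let $i\geq k_0$ be the last index with $|x|_i>L$. By Proposition~\ref{prop:step}(2), $x$ has a preimage in $G_i$, again denoted by $x$, such that $d(o_i,xo_i)>L$ and $\lambda d(o_i,xo_i)\leq\pi\sinh(L/2)$. The image of $U$ in $G_i$ is rigid by \eqref{eq:survive}. Lemma~\ref{lem:lox} gives an element $y=xu'x^{-1}u$ of $G_i$ with
\[
\lambda\leq\lambda\|y\|\leq2\pi\sinh(L/2)+1 .
\]
Let $m$ be the least positive integer with $m\lambda\|y\|\geq D$. Then $m\leq M$, and
\[
\lambda|y^m|_i\leq D+\lambda\|y\|+L\leq B .
\]
By Lemma~\ref{lem:lox}(2), $y^m$ lies in no conjugate of $E(r_i)$. By \eqref{eq:long}, it lies in no conjugate of a group $E(R_\tau)=\langle R_\tau\rangle$. So it fixes no apex. By parts (1) and (3) of Proposition~\ref{prop:step}, its image $z\in G_{i+1}$ has the required properties.
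\end{proof}

\begin{lemma}\label{lem:centralizers}
Every infinite subset of $\Gamma$ contains two non-commuting elements.
\end{lemma}

\begin{proof}
It suffices to show that each $\gamma\neq1$ has finite centralizer. For large $k_0$, some preimage of $\gamma$ in $G_{k_0}$ generates a finite subgroup $U$ that moves $o_{k_0}$ by at most $1$. Suppose that $x$ commutes with $\gamma$ and $|x|_{k_0}>L$. Then the element $z\in G_k$ given by Lemma~\ref{lem:catch} has the same image in $\Gamma$ as some $u''\in U$. However, $z^{-1}u''$ is non-trivial in $G_k$, since $z$ has infinite order, and $|z^{-1}u''|_k\leq B+1$. This contradicts \eqref{eq:survive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
It remains to prove the gap property. Let $\ell$ be a length function on $\Gamma$ such that $\{\ell<\varepsilon\}$ is infinite for every $\varepsilon>0$. Fix $s\in\Gamma\setminus\{1\}$ and $\varepsilon>0$. We will bound $\ell(s)$ by a universal multiple of $\varepsilon$.

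By Lemma~\ref{lem:centralizers}, there are non-commuting $t_1,t_2\in\Gamma$ with $\ell(t_1),\ell(t_2)<\varepsilon$. Fix preimages in $G_0$, denoted by the same letters. The set of pairs in $G_0\times G_0$ that are conjugate to $(t_1,t_2)$ in $G_k$ increases with $k$. So its first element $(p_1,p_2)$ is eventually constant. Hence there is $c\in G_0$ such that $cp_ic^{-1}=t_i$ in $G_k$, for $i=1,2$ and all large $k$. Choose $j\geq 1$ such that $cs_jc^{-1}$ maps to $s$.

Next, choose non-commuting $t_3,t_4\in\Gamma$ with $\ell(t_3),\ell(t_4)<\varepsilon/j$. They generate an infinite subgroup, so some $t_5\in\langle t_3,t_4\rangle$ has word length exactly $j$ in these generators. Then $\ell(t_5)<\varepsilon$. Lift $t_3$ and $t_4$ to $G_0$, and lift $t_5$ using a word of length $j$. The word length of $t_5$ is then equal to $j$ in every $G_k$.

There is therefore $k_0$ such that, for all $k\geq k_0$,
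\[
\out_k(t_1,\dots,t_5)=cs_jc^{-1},
\]
and the elements $t_1,\dots,t_5,cs_jc^{-1}$ of $G_k$ are non-trivial, have finite order, and move $o_k$ by at most $1$.

Finally, choose $x\in\Gamma$ with $\ell(x)<\varepsilon$ and $|x|_{k_0}>L$. Apply Lemma~\ref{lem:catch} with $U=\{t_1,t_2\}$. It gives $k>k_0$ and $z\in G_k$ whose image in $\Gamma$ satisfies $\ell(z)\leq4M\varepsilon$, and such that $\tau=(z,t_1,\dots,t_5,cs_jc^{-1})$ belongs to $\mathcal T_k$. The relation $R_\tau=1$ says that
\[
s=z^{n_1}u_1\cdots z^{n_{h-1}}u_{h-1}z^{n_h}\quad\text{in }\Gamma .
\]
Consequently $\ell(s)\leq(8Mh^2n+h)\varepsilon$. As $\varepsilon$ was arbitrary, $\ell(s)=0$. Thus $\ell$ is identically zero.
\end{proof}

\section{Limit sets}\label{sec:limit}

\subsection{Groups of conformal automorphisms}
For one direction of Theorem~\ref{thm:char}, we use a surface modeled on a Cayley graph, with a copy of a fixed subsurface $\Pi$ at each vertex, as in Allcock \cite{All} and Abbott--Hoganson--Loving--Patel--Skipper \cite{AHLPS}. The latter authors build mapping classes that act on all copies of a subsurface at once, by different amounts on different copies. We do the same with deformations of the metric.

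\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that $\Gamma\leq\Aut(R)$ is infinite and has the gap property. Its fixed points are limit points. Conversely, if $q\in\Lambda(\Gamma)$, then the length function $\gamma\mapsto d(q,\gamma q)$ vanishes identically by \eqref{eq:limit}, so $q$ is fixed.

Now suppose that $\Gamma$ has a non-zero length function $\ell$ such that $\{\ell<\varepsilon\}$ is infinite for every $\varepsilon>0$. Choose a closed surface $\Sigma$ of large genus, a one-holed torus $\Pi\subset\Sigma$, and an epimorphism $\pi_1(\Sigma)\to\Gamma$ that kills $\pi_1(\Pi)$. In the corresponding cover $R$, the preimage of $\Pi$ consists of disjoint copies $\Pi_g$, $g\in\Gamma$, with $\gamma\Pi_g=\Pi_{\gamma g}$.

Choose a smooth path $(\mu_t)_{t\in[0,1]}$ of hyperbolic metrics on $\Sigma$ that agree outside a compact subset of the interior of $\Pi$ and make $\partial\Pi$ geodesic. Using Fenchel--Nielsen coordinates, we arrange that the length of a non-separating closed geodesic in $\Pi$ is strictly increasing in $t$. Give $R$ the complex structure lifted from $\mu_0$, so that $\Gamma\leq\Aut(R)$.

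Put $f=\min\{\ell,1\}$. Consider the metric on $R$ that equals $\mu_{f(g)}$ on $\Pi_g$ and the lift of $\mu_0$ elsewhere. It is hyperbolic and bi-Lipschitz equivalent to the lift of $\mu_0$, so it defines a point $q\in T(R)$. Since $|f(\gamma g)-f(g)|\leq\ell(\gamma)$ for all $g$, there is a constant $C$ with $d(q,\gamma q)\leq C\ell(\gamma)$ for all $\gamma$. Hence $q\in\Lambda(\Gamma)$. On the other hand, if $\ell(\gamma)>0$, then the chosen geodesics in $\Pi_1$ and $\Pi_\gamma$ have different lengths, so $\gamma q\neq q$.
\end{proof}

\subsection{The full modular group}
To pass from a deck group to the full modular group, we need the following compactness argument.

\begin{lemma}\label{lem:nearly}
Let $\Phi\leq\PSL$ be a cocompact Fuchsian group, let $N$ be a non-trivial torsion-free normal subgroup, and put $R=\HH/N$. There is $\varepsilon>0$ such that every element of $\Mod(R)$ that moves the base point of $T(R)$ by less than $\varepsilon$ belongs to $\Aut(R)$.
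\end{lemma}

\begin{proof}
The limit set of $N$ is the whole circle, so $N$ contains non-commuting hyperbolic elements $\alpha,\beta$. Let $S$ be a finite symmetric generating set of $\Phi$ containing $1$, and put $A=\bigcup_{s\in S}s\{\alpha,\beta\}s^{-1}$.

Let $\varphi$ be a quasiconformal homeomorphism of $\HH$ that normalizes $N$. We claim that, if its dilatation is sufficiently close to $1$, then for every $g\in\Phi$ there is $m_g\in\PSL$ such that conjugation by $\varphi$ and by $m_g$ agree on $gAg^{-1}$. If not, take counterexamples $(\varphi_i,g_i)$ with dilatations tending to $1$. By cocompactness, there are $g'_i\in\Phi$ such that the maps $\psi_i=g_i'\varphi_ig_i$ move a given point of $\HH$ a bounded distance. A subsequence converges to some $m\in\PSL$. For $a\in A$, the elements $\psi_ia\psi_i^{-1}$ of the discrete group $N$ converge to $mam^{-1}$, so they eventually equal it. This contradicts the choice of $(\varphi_i,g_i)$ and proves the claim.

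For $s\in S$, conjugation by $m_g$ and by $m_{gs}$ agree on the pair $gs\{\alpha,\beta\}(gs)^{-1}$, which has trivial centralizer in $\PSL$. So all the $m_g$ equal a single element $m$. The map $m^{-1}\varphi$ commutes with every $\Phi$-conjugate of $\alpha$, and therefore fixes their attracting fixed points. These are dense in the circle. Hence $\varphi=m$ on the circle, and $\varphi$ represents an element of $\Aut(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi\leq\PSL$ be the $(5,5,5)$ triangle group, which is a non-cyclic odd hyperbolic group. Let $F\subset\Phi$ be a finite set containing $1$ and a representative of each conjugacy class of elements of finite order. Theorem~\ref{thm:group} gives an infinite torsion quotient $\Gamma=\Phi/N$ with the gap property, into which $F$ injects. Then $N$ is torsion-free, non-trivial and of infinite index. Its limit set is the whole circle, so it is infinitely generated. Thus $R=\HH/N$ has infinite type, and $\Gamma\leq\Aut(R)$. Let $p\in T(R)$ be the base point.

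By Theorem~\ref{thm:char}, $\Lambda(\Gamma)$ is the fixed point set of $\Gamma$, which contains $p$. A point of $T(R)$ is represented by a quasisymmetric homeomorphism $\varphi$ of the circle with $\varphi N\varphi^{-1}\leq\PSL$, up to post-composition with $\PSL$. It is fixed by $\Gamma$ exactly when $\varphi\Phi\varphi^{-1}\leq\PSL$. In that case the Douady--Earle extension \cite{DE} of $\varphi$ is $\Phi$-equivariant, so it defines a point of the Teichm\"uller space of the triangle orbifold $\HH/\Phi$. That space is a single point. Hence $\varphi\in\PSL$, and $\Lambda(\Gamma)=\{p\}$. This proves (1).

The normalizer of $N$ in $\PSL$ is discrete and contains the lattice $\Phi$, so $\Gamma$ has finite index in $\Aut(R)$. Let $\varepsilon$ be given by Lemma~\ref{lem:nearly}, and let $q\in\Lambda(\Mod(R))$ satisfy $d(p,q)<\varepsilon/3$. For each $0<\eta<\varepsilon/3$, infinitely many elements of $\Mod(R)$ move $q$ by less than $\eta$. They move $p$ by less than $\varepsilon$, so they belong to $\Aut(R)$. Infinitely many of them lie in one coset of $\Gamma$, and so infinitely many elements of $\Gamma$ move $q$ by less than $2\eta$. By \eqref{eq:limit}, $q\in\Lambda(\Gamma)=\{p\}$. This proves (2).
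\end{proof}

\end{document}
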